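\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Cb{\mathbb{C}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Q{\mathbb{Q}}
\newcommand\oQ{\overline{\mathbb{Q}}}
\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator\td{tr.deg.}
\DeclareMathOperator\Aut{Aut}

\title{Uniformly few zeros of a polynomial exponential equation are not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(x,y)$ be an irreducible polynomial of degree $d$, involving both variables, over a field $k\subset\Cb$ of transcendence degree $t$. We show that Schanuel's conjecture bounds the number of zeros of $p(z,e^z)$ that are algebraic over $k$ by $2t+O(d^{60})$. More precisely, up to one possible symmetry, the zeros become algebraically independent over $k$ once $t+O(d^{60})$ of them are removed. The dependence on $t$ is optimal, and the exponent of $d$ cannot be less than $2$. Outside countably many translation classes of curves, the result is unconditional.

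We also prove, for every $p$ and with no hypothesis, that a $\Q$-vector space of dimension $r$ contains $O((2d^2)^{r+10})$ zeros. These results make two theorems of Mantova and of Mantova and Zannier uniform and effective.
\end{abstract}

\maketitle

\section{The problem}

Zilber's conjectural description of complex exponentiation \cite{Zil} has two open parts. One is Schanuel's conjecture: $\td_\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})\ge n$ whenever the $z_i$ are linearly independent over $\Q$. The other, Strong Exponential Closedness, asks for generic solutions of polynomial exponential systems.

Call $p\in\Cb[x,y]$ \emph{admissible} if it is irreducible over $\Cb$ and involves both variables. Its set of \emph{zeros}
\[
Z(p)=\{z\in\Cb: p(z,e^z)=0\}
\]
is then infinite \cite{Mar}. In one variable, Zilber's prediction is the following.

\begin{conjecture}[\cite{Zil}]\label{conj}
If $k\subset\Cb$ is a finitely generated field and $p\in k[x,y]$ is admissible, then some element of $Z(p)$ is transcendental over $k$.
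\end{conjecture}

Marker \cite{Mar} deduced this from Schanuel's conjecture for $p\in\oQ[x,y]$. Mantova \cite{Man} did so for all $p$, by showing that only finitely many zeros are algebraic over $k$. His Diophantine input, made unconditional in an appendix with Zannier, is that a finite-dimensional $\Q$-vector space contains finitely many zeros. That proof goes through \cite{Gun,Zan}, a specialisation and a height estimate, and the resulting constants depend on the arithmetic of $p$ and of the space.

Later work has concentrated on other equations: iterated exponentials \cite{DFT1}, systems in several variables \cite{DFT2,Bays}, and Shapiro's conjecture \cite{DE}. To our knowledge, no bound depending only on $\deg p$ and $\td_\Q k$ has been given for the number of non-generic zeros. We prove one, polynomial in the first quantity and optimal in the second, and we control all the algebraic relations among the zeros at the same time.

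One kind of relation is unavoidable. Call $p$ \emph{symmetric} if its curve is stable under $(x,y)\mapsto(c-x,e^c/y)$ for some $c\in\Cb$. Such a $c$ is unique (Lemma~\ref{lem:transl}), and $z\mapsto c-z$ permutes $Z(p)$. In this case $Z^*(p)$ denotes any set of representatives of the orbits of this involution. Otherwise we put $Z^*(p)=Z(p)$.

Let $\Eb\subset\Cb$ be the countable field of exponentially algebraic numbers \cite{Kir}. Call $p$ \emph{special} if $a\,p(x+c,e^cy)\in\Eb[x,y]$ for some $a\in\Cb^*$ and $c\in\Cb$. Up to these changes, which only translate $Z(p)$, there are countably many special polynomials.

\begin{thm}\label{thm:main}
There is an absolute, effectively computable constant $c_1$ with the following property. Let $k\subset\Cb$ have finite transcendence degree $t$, and let $p\in k[x,y]$ be admissible of degree $d$. Assume either that Schanuel's conjecture holds or that $p$ is not special. Then $Z^*(p)$ becomes algebraically independent over $k$ after the removal of at most
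\[
t+c_1d^{60}
\]
elements. In particular, at most $t+c_1d^{60}$ zeros are algebraic over $k$ if $p$ is not symmetric, and at most twice as many if it is.
\end{thm}

The finiteness theorem of Mantova and Zannier becomes uniform as well.

\begin{thm}\label{thm:linear}
There is an absolute, effectively computable constant $c_2$ such that, for every admissible $p$ of degree $d$ and every $\Q$-vector space $A\subset\Cb$ of dimension $r$,
\[
|Z(p)\cap A|\le c_2\,(2d^2)^{r+10}.
\]
\end{thm}

For comparison, the general bounds of Schlickewei and Schmidt \cite{SS} count integer solutions and involve the degree of a number field. Schmidt's bound \cite{Sch} is independent of the field, but concerns integer solutions in rank one.

\begin{rem}
The coefficient of $t$ in Theorem~\ref{thm:main} cannot be lowered. Any $t$ zeros of $e^z-z$, and any $t$ pairs $\pm z$ of zeros of $e^{2z}-2ze^z-1$, lie in a field of transcendence degree at most $t$.

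The second term must grow at least like $d^2$. For $d\ge2$, linear algebra gives a non-zero $p\in\Q(e)[x,y]$ of degree at most $d$ with $1,2,\dots,d(d+3)/2\in Z(p)$. By Rolle's theorem a polynomial of degree $\delta$ has at most $\delta(\delta+3)/2$ real zeros in our sense. This function of $\delta$ is strictly superadditive, so $p$ is irreducible of degree $d$, and hence admissible.
\end{rem}

We do not know whether $60$ can be replaced by $2$. For special $p$, which include those over $\oQ$, our proof of Conjecture~\ref{conj} still needs Schanuel's conjecture.

Three ideas are borrowed. Treating the coordinates of a zero as algebraic functions of its exponential is the idea of the appendix to \cite{Man}; here derivations produce such functions with controlled degree. Working over $\Eb$ to avoid Schanuel's conjecture follows Kirby \cite{Kir} and Bays and Kirby \cite[\S11]{BK}, and we do not claim as new the mere existence of a generic zero for non-special $p$. Roots of unity are handled by the method of Beukers and Smyth \cite{BS}. Neither the Subspace Theorem nor any result on unit equations is used.

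\section{Proof}

Fix an admissible $p$ of degree $d$. Let $C\subset\Cb\times\Cb^*$ be its curve, and write $Z=Z(p)$, $Z^*=Z^*(p)$ and $P_z=(z,e^z)$. Constants implied by $\ll$ and $O(\cdot)$ are absolute and effectively computable.

We treat the two hypotheses of Theorem~\ref{thm:main} together. Put
\[
(E,F)=(0,\oQ)\ \text{ under Schanuel's conjecture},\qquad (E,F)=(\Eb,\Eb)\ \text{ otherwise}.
\]
The field $\Eb$ is algebraically closed, and $z\in\Eb$ if and only if $e^z\in\Eb$. In both cases, every $\Q$-vector space $U\supseteq E$ with $\dim U/E$ finite satisfies
\begin{equation}\label{eq:sch}
\td_F(U,\exp U)\ge\dim_\Q U/E .
\end{equation}
For $E=\Eb$ this is \cite[Thm.~1.2]{Kir}, a consequence of Ax's theorem.

The argument has four steps.
\begin{enumerate}
\item All but $O(d^2)$ of the independent linear relations in $Z^*$ are confined to a space of dimension $O(d^4)$ (\S\ref{sub:small}).
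\item In such a space, the rational coordinates of a zero $z$ are the values at $P_z$ of rational functions of degree $O(d^6)$ (\S\ref{sub:rational}).
\item Hence $\log|e^z|$ is an algebraic function of $e^z$, for every absolute value. We study the plane curves arising in this way (\S\ref{sub:curves}).
\item Only one configuration survives, in which a coordinate grows like a tower of exponentials. Heights exclude it (\S\ref{sub:finite}).
\end{enumerate}
Inequality \eqref{eq:sch} is not used in the last two steps.

\subsection{Reduction to linear spaces of small dimension}\label{sub:small}

Let $\phi=-p_x/(yp_y)$, so that $\dd y/y=\phi\,\dd x$ on $C$. The function $\phi$ is not constant, since $\dd y/y$ has a non-zero residue and $\dd x$ has none.

\begin{lem}\label{lem:transl}
The curve $C$ is not stable under $(x,y)\mapsto(x+c,e^cy)$ for any $c\ne0$. In particular, it has at most one symmetry $(x,y)\mapsto(c-x,e^c/y)$.
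\end{lem}
\begin{proof}
Such a translation would preserve $\phi$ and have infinite orbits. Two different symmetries compose to such a translation.
\end{proof}

Let $k_0$ be the field generated over $F$ by the coefficients of $p$, and put $s=\td_Fk_0\le3d^2$. For $z\in Z$, the number $e^z$ is algebraic over $k_0(z)$. Call $z$ \emph{regular} if $p_y(P_z)\ne0$; by B\'ezout's theorem, at most $d^2$ zeros are not. For regular $z$ put $\phi_z=\phi(P_z)$. Then $z$ is algebraic over $k_0(\phi_z)$.

\begin{prop}\label{prop:small}
Let $S\subset Z^*$ be a finite set of regular zeros. There is a $\Q$-vector space $U\supseteq E$ with $\dim U/E\le s(4s+2)$ such that $S\setminus U$, after the removal of at most $s$ elements, is linearly independent modulo $U$.
\end{prop}
\begin{proof}
We consider spaces $U$ spanned by $E$ and a subset of $S$. The algebraic closure $k_U$ of $k_0(U)$ contains $\exp U$. By \eqref{eq:sch}, the integer
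\[
\epsilon(U)=\dim U/E-\td_{k_0}k_U
\]
lies between $0$ and $s$. It follows that every $B\subset S$ which is linearly independent modulo $U$ satisfies
\begin{equation}\label{eq:defect}
\td_{k_U}(B)\ge|B|-s .
\end{equation}
Suppose that $U$ does not have the required independence property. We shall increase $\epsilon$ by adjoining at most $4s+2$ elements of $S$. Starting from $U=E$, this can happen at most $s$ times, which proves the proposition.

\emph{A short relation exists.} Let $B\subset S\setminus U$ be a maximal subset linearly independent modulo $U$. By assumption there is a set $T\subset S\setminus(U\cup B)$ of $s+1$ elements. For $z\in T$ write $z\equiv\sum_{b\in B}q_{zb}b\pmod U$, with $q_{zb}\in\Q$.

The maps $z\mapsto\dd z$ and $z\mapsto\dd(e^z)/e^z$ into the space of K\"ahler differentials $\Omega_{\Cb/k_U}$ are $\Q$-linear and vanish on $U$. At a regular zero, the second has the value $\phi_z\,\dd z$. Therefore
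\[
\sum_{b\in B}q_{zb}(\phi_b-\phi_z)\,\dd b=0\qquad(z\in T).
\]
By \eqref{eq:defect}, the linear relations among the $\dd b$ form a space of dimension at most $s$. So there are $c_z\in\Cb$, one of them equal to $1$, with
\[
\phi_b\sum_{z\in T}c_zq_{zb}=\sum_{z\in T}c_z\phi_zq_{zb}\qquad(b\in B).
\]
Let $B_1$ be the set of $b$ with $\sum_zc_zq_{zb}\ne0$. For these $b$, the number $\phi_b$ lies in $\Q(c_z,\phi_z:z\in T)$, a field of transcendence degree at most $2s+1$. Thus $|B_1|\le3s+1$ by \eqref{eq:defect}.

The equations $\sum_zc_zq_{zb}=0$, for $b\in B\setminus B_1$, have rational coefficients and a non-zero solution, hence a non-zero rational solution. So $T\cup B_1$ is linearly dependent modulo $U$. Choose a minimal dependent subset $\{z_1,\dots,z_j\}$. Then $2\le j\le4s+2$, and $\sum m_iz_i\in U$ for some non-zero integers $m_i$.

\emph{Adjoining $z_1,\dots,z_j$ increases $\epsilon$.} Otherwise $\td_{k_U}(z_1,\dots,z_j)=j-1$, so the relations
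\[
\sum m_i\,\dd z_i=0,\qquad\sum m_i\phi_{z_i}\,\dd z_i=0
\]
are proportional. The $\phi_{z_i}$ are then all equal. Hence the transcendence degree is at most $1$, so $j=2$ and both $P_{z_1}$ and $P_{z_2}$ are generic on $C$ over $k_U$.

Take degrees in the one-variable function field $k_U(P_{z_1},P_{z_2})$. The relation gives $\deg z_1=\deg z_2$ and $|m_1|\deg e^{z_1}=|m_2|\deg e^{z_2}$. Each ratio $\deg e^{z_i}/\deg z_i$ equals the ratio of the degrees of $y$ and $x$ on $C$. So $|m_1|=|m_2|$, that is, $z_2=c\pm z_1$ with $c\in U$. By genericity, $C$ is stable under $(x,y)\mapsto(c\pm x,e^cy^{\pm1})$. The upper sign contradicts Lemma~\ref{lem:transl}, and the lower sign contradicts $z_1,z_2\in Z^*$.
\end{proof}

\subsection{Reduction to rational functions}\label{sub:rational}

\begin{defn}
A finite set $S\subset Z$ is \emph{$D$-interpolable} if, for every $\Q$-linear map $\lambda:\Cb\to\Cb$ vanishing on $E$, there is a rational function $f$ on $C$ of degree at most $D$ which is regular at $P_z$ and satisfies $f(P_z)=\lambda(z)$, for all $z\in S$.
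\end{defn}

We use Ax's theorem in the following form.

\begin{thm}[{\cite[Thm.~3]{Ax}}]\label{thm:ax}
Let $K$ be a field of characteristic zero and $\Delta$ a set of derivations of $K$, with field of common constants $K_0$. Let $b_j\in K$ and $\beta_j\in K^*$, for $1\le j\le r$, satisfy $\partial\beta_j=\beta_j\,\partial b_j$ for all $\partial\in\Delta$. If the $b_j$ span a $\Q$-vector space of dimension $r'$ modulo $K_0$, then
\[
\td_{K_0}(b_1,\dots,b_r,\beta_1,\dots,\beta_r)\ge r'+\operatorname{rank}(\partial b_j)_{\partial,j}.
\]
\end{thm}

\begin{prop}\label{prop:interp}
Let $U\supseteq E$ be a $\Q$-vector space with $\dim U/E=r\ge1$. Every finite $S\subset Z\cap U$ becomes $rd^2$-interpolable after the removal of at most $rd^2$ elements.
\end{prop}
\begin{proof}
Let $b_1,\dots,b_r$ be a basis of $U$ modulo $E$, put $\beta_j=e^{b_j}$, and let $K$ be the algebraic closure of the field they generate over $F$. As in \cite{Kir}, we first show that the $K$-linear map
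\[
\operatorname{Der}(K/F)\to K^r,\qquad\partial\mapsto(\partial\beta_j/\beta_j-\partial b_j)_j
\]
is onto. Let $\rho$ be its rank, $\Delta$ its kernel, $K_0$ the field of constants of $\Delta$, and $U_0=U\cap K_0$. An element of $\Delta$ killing all the $b_j$ is zero. So Theorem~\ref{thm:ax} gives
\[
\td_{K_0}K\ge\dim U/U_0+\td_FK-\rho .
\]
Since $\exp U_0\subset K_0$, inequality \eqref{eq:sch} gives $\td_FK_0\ge\dim U_0/E$. Adding the two inequalities, we get $\rho\ge r$.

Hence there are derivations $\partial_1,\dots,\partial_r$ over $F$, which we extend to $\Cb$, with $\det(\partial_i\beta_j/\beta_j-\partial_ib_j)\ne0$. Let $z\in S$, and write $z\equiv\sum q_jb_j\pmod E$. Applying $\partial_i$ to $p(P_z)=0$ shows that the equations
\begin{equation}\label{eq:system}
\sum_{j=1}^r\Bigl(p_x\,\partial_ib_j+yp_y\,\frac{\partial_i\beta_j}{\beta_j}\Bigr)q_j=-p^{\partial_i}\qquad(1\le i\le r)
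\end{equation}
hold at $P_z$. Here $p^{\partial}$ is obtained by applying $\partial$ to the coefficients of $p$.

The determinant of \eqref{eq:system} is a binary form of degree $r$ evaluated at $(p_x,yp_y)$, and this form is non-zero at $(-1,1)$. None of its linear factors vanishes identically on $C$, because $\phi$ is not constant. So the determinant vanishes at no more than $rd^2$ points of $C$. Elsewhere, Cramer's rule expresses the $q_j$ as quotients of fixed polynomials of degree at most $rd$, with a common denominator. The same is then true of $\lambda(z)=\sum q_j\lambda(b_j)$, and such a quotient has degree at most $rd^2$ on $C$.
\end{proof}

\subsection{Four lemmas on curves}\label{sub:curves}

By a \emph{relation of size $D$} we mean an irreducible $R\in\Cb[X,Y]$ whose two partial degrees lie between $1$ and $D$. Two non-constant functions of degree at most $D$ on an irreducible curve satisfy such a relation. Two coprime polynomials with partial degrees at most $D$ have at most $2D^2$ common zeros. In the first three lemmas, $R$ is a relation of size $D$.

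\begin{lem}\label{lem:arch}
There are $O(D^4)$ real numbers $\lambda$ such that $R(\lambda,Y)$ has a root of modulus $e^\lambda$.
\end{lem}
\begin{proof}
Let $T(X,W)$ be the resultant in $Y$ of $R(X,Y)$ and $Y^{\deg_YR}\,\overline R(X,W/Y)$, where the bar denotes complex conjugation of the coefficients. The roots of the first polynomial are algebraic over $\Cb(X)$ and those of the second are not, so $T\ne0$. The partial degrees of $T$ are $O(D^2)$, and each $\lambda$ in question satisfies $T(\lambda,e^{2\lambda})=0$. Apply Rolle's theorem to the real or the imaginary part of this exponential polynomial.
\end{proof}

\begin{lem}\label{lem:tors}
There are $O(D^2)$ rational numbers $q$ such that $R(q,Y)$ vanishes at a root of unity.
\end{lem}
\begin{proof}
As long as $R$ is a polynomial in $Y^2$, we replace $Y^2$ by $Y$. So we may assume that $R(X,Y)$ and $R(X,-Y)$ are coprime.

Take a finite set of more than $2D^2$ zeros $(q,\zeta)$ of $R$, with $q$ rational and $\zeta$ a root of unity. Choose an odd $m$ divisible by the odd parts of the orders of all the $\zeta$. Let $a\ge1$ be least such that one coset of $\mu_{2^am}$ contains $\zeta$ for more than $2D^2$ of our pairs. Rescaling $Y$ by one of these $\zeta$, we may assume that the coset is $\mu_{2^am}$. Then $R$, normalised to have a coefficient $1$, is equal to all its conjugates over $\Q(\mu_{2^am})$, so it is defined over that field.

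If $\zeta\notin\mu_{2^am}$, its order is exactly divisible by some $2^b$ with $b>a$. Raising to the power $1+2^{b-1}m$ defines an automorphism of $\Q(\mu_{2^bm})$ which fixes $\mu_{2^am}$ and sends $\zeta$ to $-\zeta$. So $R(q,-\zeta)=0$, and there are at most $2D^2$ such pairs.

It remains to count the pairs with $\zeta\in\mu_{2^am}$. If $a\ge2$, there are at most $4D^2$ by minimality. If $a=1$, let $\sigma$ be the automorphism that squares the elements of $\mu_m$. Then $R^\sigma(q,\pm\zeta^2)=0$ for one of the signs. If $R$ divided $R^\sigma(X,\pm Y^2)$, so would $R(X,Y)R(X,-Y)$, whose degree in $X$ is too large. So there are $O(D^2)$ pairs in this case too.
\end{proof}

\begin{lem}\label{lem:val}
Let $v:\Cb^*\to\Q$ be a valuation. Let $\Lambda\subset\Q$ be a non-empty finite set such that, for each $\lambda\in\Lambda$, the polynomial $R(\lambda,Y)$ has a root of valuation $\lambda$. Then some invertible affine map over $\Q$ sends $N\gg|\Lambda|/D^4$ elements of $\Lambda$ to numbers $n_1<\dots<n_N$ with
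\begin{equation}\label{eq:val}
v(n_j-n_i)=n_i\qquad(i<j).
\end{equation}
\end{lem}
\begin{proof}
Write $R=\sum R_i(X)Y^i$. For each $\lambda\in\Lambda$, two non-zero terms have the same valuation at the given root:
\[
(j-i)\lambda=v(R_i(\lambda))-v(R_j(\lambda)),\qquad i\ne j .
\]
Fix $(i,j)$, among $O(D^2)$ choices. If $R_iR_j$ is constant, then $\lambda$ is determined. Otherwise, fix also a root $a$ of $R_iR_j$ maximising $u=v(\lambda-a)$, among at most $2D$ choices. Every other root $a'$ has $v(\lambda-a')=\min(u,v(a-a'))$. So on each of $O(D)$ intervals of values of $u$ we have $\lambda=\alpha u+\beta$, with fixed $\alpha,\beta\in\Q$.

This splits $\Lambda$ into $O(D^4)$ classes. Take a largest one, which we may assume to have at least two elements. Then $\alpha\ne0$, and distinct elements $\lambda,\lambda'$ of the class have $u\ne u'$. Hence
\[
v(\alpha)+v(u-u')=v(\lambda-\lambda')=\min(u,u').
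\]
The numbers $n=u-v(\alpha)$ are as required.
\end{proof}

The last lemma says that, on a long annulus, an algebraic function is close to a constant plus a non-constant monomial.

\begin{lem}\label{lem:ann}
Put $M=(c_3D)^{6D}$, where $c_3$ is a sufficiently large absolute constant. Let $\nu$ and $f$ be non-constant functions of degree at most $D$ on a smooth projective curve of genus at most $D$. Let $\mathcal A$ be a connected component of $\{a<|\nu|<b\}$, where $0<a<b<\infty$, on which $\dd\nu$ and $\dd f$ have no zeros or poles. Then there are $\gamma>0$ and $\kappa\in\Q$, with $|\kappa|\ge1/D$, such that
\[
\frac12\le\frac{|f(Q)-f(P)|}{\gamma\max(|\nu(P)|^\kappa,|\nu(Q)|^\kappa)}\le2
\]
for all $P,Q\in\mathcal A$ for which each of $|\nu(P)|/a$, $|\nu(Q)/\nu(P)|$ and $b/|\nu(Q)|$ is at least $M$.
\end{lem}
\begin{proof}
We may assume $b/a\ge M^3$. The set $\mathcal A$ is an annulus $a'<|w|<b'$, with $\nu=w^e$ and $e\le D$. The function $g=w\,\dd f/\dd w=e\nu\,\dd f/\dd\nu$ is rational of degree $O(D)$. It has no zeros or poles on $\mathcal A$, so $g=w^k\exp\ell(w)$ with $k\in\mathbb Z$ and $\ell=\sum\ell_mw^m$ holomorphic. It is not constant, since $\oint g\,\dd w/w=0$. Let $R$ be the relation, of size $O(D)$, between $\nu$ and $g$.

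Fix a circle $|w|=\rho$. At its points where $g\in\R\exp(i\theta)$, the pair $(\nu,g)$ is a common zero of $R$ and of
\[
X^{\deg_XR}\,\overline R\bigl(\rho^{2e}/X,\exp(-2i\theta)Y\bigr).
\]
These polynomials are coprime for all but finitely many $\theta$ modulo $\pi$, and then there are $O(D^3)$ such points. So $\arg g$ has total variation $O(D^3)$ on the circle. It follows that $k$, and the oscillation of $\operatorname{Im}\ell$ on the circle, are $O(D^3)$. Taking Fourier coefficients,
\[
|\ell_m\rho^m-\overline{\ell_{-m}}\,\rho^{-m}|\ll D^3\qquad(m\ge1).
\]
Letting $\rho$ tend to $a'$ and to $b'$, we find $|\ell_m|\ll D^3b'^{-m}$ and $|\ell_{-m}|\ll D^3a'^m$. Therefore, for some $\gamma'\ne0$,
\[
g=\gamma'w^k\bigl(1+O(D^3M^{-1/D})\bigr)\qquad\text{where }aM\le|\nu|\le b/M .
\]
Since $\oint g\,\dd w/w=0$, we have $k\ne0$. Integrating along a radial segment and a circular arc gives
\[
f(Q)-f(P)=\frac{\gamma'}k\Bigl(w(Q)^k-w(P)^k+O\bigl(D^6M^{-1/D}\max(|w(P)|^k,|w(Q)|^k)\bigr)\Bigr).
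\]
Take $\gamma=|\gamma'/k|$ and $\kappa=k/e$.
\end{proof}

\subsection{Uniform finiteness}\label{sub:finite}

The next proposition does not use Schanuel's conjecture, even when $E=0$.

\begin{prop}\label{prop:count}
Suppose that $E=0$, or that $E=\Eb$ and $p$ is not special. Let $S\subset Z$ be $D$-interpolable and span a space of dimension at most $D$ modulo $E$, where $D\ge d^2$. Then $|S|\ll D^{10}$.
\end{prop}
\begin{proof}
Replacing $p$ by $p(x+z_0,e^{z_0}y)$ and $S$ by $S-z_0$, we may assume $0\in S$. We use the following consequence of interpolability. If $\lambda$ is $\Q$-linear, vanishes on $E$ and does not vanish on all of $S$, then it takes at least $|S|/D$ values on $S$, and some relation $R$ of size $D$ satisfies $R(\lambda(z),e^z)=0$ for all $z\in S$.

First let $E=\Eb$. If $S\subset\Eb$, then $|S|\le d^2$, as otherwise $C$ would be defined over $\Eb$. If not, some $e^z$ with $z\in S$ is transcendental over $\Eb$. Choose a valuation $v:\Cb^*\to\Q$ which is trivial on $\Eb$ and has $v(e^z)\ne0$, and apply Lemma~\ref{lem:val} to the values of $\lambda=v\circ\exp$. As $v$ is trivial on $\Q$, equation \eqref{eq:val} forces $N\le2$. So $|S|\ll D^5$.

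From now on $E=0$. Suppose that $|\sigma(e^z)|\ne1$ for some $z\in S$ and $\sigma\in\Aut(\Cb)$. Put $\lambda=\log|\sigma\circ\exp|$, and let $R$ be the relation attached to $\sigma^{-1}\circ\lambda$. Then $R^\sigma(\lambda(z),\sigma(e^z))=0$ on $S$, and Lemma~\ref{lem:arch} gives $|S|\ll D^5$. So we may assume that all the $e^z$, for $z\in S$, are algebraic, with all their conjugates on the unit circle.

If they are all roots of unity, Lemma~\ref{lem:tors} applied to $p(2\pi iX,Y)$ gives $|S|\ll d^2$. Otherwise, by Kronecker's theorem, one of them is not an algebraic integer. Then there is a valuation $v:\Cb^*\to\Q$, extending the usual valuation of $\Q$ at some prime, such that $v\circ\exp$ does not vanish on all of $S$. The rest of the proof concerns this case.

\smallskip
\emph{A tower.} Lemma~\ref{lem:val} provides $z_1,\dots,z_N\in S$, with $N\gg|S|/D^5$, and a non-constant function $\nu$ of degree at most $D$ on $C$, such that the numbers $n_i=\nu(P_{z_i})$ increase and satisfy \eqref{eq:val}. All but the last are therefore integers. For $i\le N-2$, the positive integer $n_{i+1}-n_i$ has valuation $n_i$, so $n_i\ge0$ and $n_{i+1}\ge2^{n_i}$. After discarding $O(D)$ terms and renumbering, we have
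\begin{equation}\label{eq:tower}
n_1\ge c_4D^4,\qquad n_{i+1}\ge2^{n_i},
\end{equation}
where $c_4$ is an absolute constant as large as we please. These conditions pass to subsequences.

\smallskip
\emph{Growth of the heights.} Let $A$ be the span of $S$ and $h$ the absolute logarithmic Weil height. Then $\|z\|=h(e^z)$ extends to a non-zero seminorm on $A\otimes\R$. By Auerbach's lemma there are at most $D$ non-zero real linear forms $f_j$ on this space with
\[
\max_j|f_j(z)|\le\|z\|\le D\max_j|f_j(z)|.
\]
On $S$, each $f_j$ is interpolated by a non-constant function of degree at most $D$, which we also denote by $f_j$.

Lift the points $P_{z_i}$ to the smooth projective model of $C$, whose genus is at most $d^2\le D$. There, the differentials $\dd\nu$ and $\dd f_j$ have $O(D^2)$ zeros and poles in total. The values of $|\nu|$ at these points cut the sequence $(n_i)$ into $O(D^2)$ runs. Take a longest run, let $a$ and $b$ be its first and last terms, and discard these two. The set $\{a<|\nu|<b\}$ has at most $D$ components. Keep the points in a component containing the most, and renumber.

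By \eqref{eq:tower}, Lemma~\ref{lem:ann} applies to each $f_j$ and each pair of consecutive points, with constants $\gamma_j$ and $\kappa_j$. So $H_i=\|z_{i+1}-z_i\|$ satisfies
\[
\tfrac12\max(M_i^+,M_i^-)\le H_i\le2D\max(M_i^+,M_i^-),
\]
where
\[
M_i^+=\max_{\kappa_j>0}\gamma_jn_{i+1}^{\kappa_j},\qquad M_i^-=\max_{\kappa_j<0}\gamma_jn_i^{\kappa_j},
\]
and an empty maximum is $0$. The first sequence increases and the second decreases, so $M_i^-$ dominates on an initial segment and $M_i^+$ on the rest. Keep the longer segment. Since $|\kappa_j|\ge1/D$, \eqref{eq:tower} shows that on it we have either
\begin{equation}\label{eq:growth}
\text{(a) }\ H_{i+1}\ge n_{i+2}^{1/(2D)}H_i\ \text{ for all }i,\quad\text{or}\quad\text{(b) }\ H_i\ge n_{i+1}^{1/(2D)}H_{i+1}\ \text{ for all }i.
\end{equation}
If $N'$ points remain, then $|S|\ll D^8(N'+1)$. It is now enough to show that $N'\le m+1$, where $m=2D^2+1$.

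\smallskip
\emph{Comparison of the heights.} Let $I$ be a set of $m$ consecutive indices, and put
\[
\delta(I)=\max_{i,i'\in I}\|z_i-z_{i'}\|,\qquad L(I)=\max_{i\in I}\log n_i .
\]
Fix $i\in I$, and let $R$ be the relation between $\nu$ and $e^{-z_i}y$. Up to a scalar, $R$ is the only non-zero polynomial of at most its partial degrees that vanishes at the $m$ algebraic points indexed by $I$. By Cramer's rule, its vector of coefficients has projective height $O(D^3(\delta(I)+L(I)))$.

For any index $j$ we have $R(n_j,e^{z_j-z_i})=0$, and $R$ does not vanish identically when either variable is specialised. A root of a non-zero polynomial has height at most $\log2$ plus the projective height of the coefficients. Hence
\begin{align}
\|z_j-z_i\|&\ll D^3\bigl(\delta(I)+L(I)+\log n_j\bigr),\label{eq:h1}\\
\log n_j&\ll D^3\bigl(\delta(I)+L(I)+\|z_j-z_i\|\bigr).\label{eq:h2}
\end{align}
The implied constants here do not depend on $c_4$. Suppose that $N'\ge m+2$.

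In case (a), let $I$ end at $i$ and take $j=i+1$. Then $\delta(I)\le2H_{i-1}$. By \eqref{eq:tower} and \eqref{eq:growth}, the term $\delta(I)$ in \eqref{eq:h1} and the term $L(I)$ in \eqref{eq:h2} can be absorbed into the left-hand sides. This leaves
\[
D^{-3}\log n_{i+1}\ll H_i\ll D^3\log n_{i+1}.
\]
Using this for two consecutive values of $i$ gives $H_{i+1}/H_i\ll D^6\log n_{i+2}$, which contradicts (a).

In case (b), let $I=\{i+1,\dots,i+m\}$, so that $\delta(I)\le2H_{i+1}$, and use the base point $z_{i+1}$. With $j=i+m+1$, inequalities \eqref{eq:h2} and \eqref{eq:tower} give $L(I)\le\log n_j\ll D^3H_{i+1}$. With $j=i$, inequality \eqref{eq:h1} then gives $H_i\ll D^6H_{i+1}$, which contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\subset Z^*$ be finite. Apply Proposition~\ref{prop:small} to its regular elements, obtaining a space $U$. It is contained in a space of dimension $r$ over $E$, with $1\le r\ll d^4$. Propositions~\ref{prop:interp} and~\ref{prop:count}, with $D=rd^2$, give $|S\cap U|\ll d^{60}$. Therefore $S$ spans a space of dimension at least $|S|-c_1d^{60}$ modulo $E$.

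The elements of $\exp S$ are algebraic over $k(S)$, and $\td_F(k)\le t$. So \eqref{eq:sch} yields
\[
\td_k(S)\ge|S|-t-c_1d^{60}.
\]
As this holds for all finite $S\subset Z^*$, a maximal subset of $Z^*$ algebraically independent over $k$ omits at most $t+c_1d^{60}$ elements. For the last assertion in the symmetric case, choose $Z^*$ so that each orbit meeting $\overline k$ is represented by an element of $\overline k$.
\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{thm:linear}. We take $E=0$ and do not assume Schanuel's conjecture. When the exponentials are algebraic, Proposition~\ref{prop:interp} has a substitute which rests, like the appendix to \cite{Man}, on Baker's theorem.

\begin{thm}[{\cite[Thm.~2.1]{Bak}}]\label{thm:baker}
Logarithms of non-zero algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\oQ$.
\end{thm}

\begin{prop}\label{prop:logs}
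Let $A$ be a $\Q$-vector space of dimension $r\ge1$ with $\exp A\subset\oQ$. Then $|Z\cap A|\ll(rd^2)^{10}$.
\end{prop}
\begin{proof}
Let $b_1,\dots,b_r$ be a basis of $A$. Let $K$ be the algebraic closure of the field generated by the $b_j$ and the coefficients of $p$, and let $t_1,\dots,t_l$ be a transcendence basis of $K$. Choose $\alpha_1,\dots,\alpha_l\in\oQ$ linearly independent over $\Q$, and let $\partial$ be the derivation of $K$ with $\partial t_i=\alpha_it_i$. Distinct monomials in the $t_i$ are eigenvectors of $\partial$ with distinct eigenvalues, so the field of constants of $\partial$ is $\oQ$. By Theorem~\ref{thm:baker}, the Wronskian $\det(\partial^ib_j)_{0\le i<r,\,1\le j\le r}$ is non-zero.

At most $d^2$ zeros have $p_x(P_z)=0$. Let $z=\sum q_jb_j$ be any other zero in $A$. Since $\partial(e^z)=0$, we have $\partial z=-(p^\partial/p_x)(P_z)$. By induction,
\[
\sum_jq_j\,\partial^ib_j=\partial^iz=\frac{G_i}{p_x^{2i}}(P_z)\qquad(0\le i<r),
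\]
where $G_i\in K[x,y]$ is independent of $z$ and has degree at most $2id+1$. Solving this system expresses the $q_j$ as quotients of polynomials of degree at most $2rd$, with common denominator $p_x^{2r-2}$. So every finite set of such zeros is $2rd^2$-interpolable, and Proposition~\ref{prop:count} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $N(r)$ be the supremum of $|Z(p)\cap A|$ over all admissible $p$ of degree $d$ and all \emph{affine} $\Q$-subspaces $A\subset\Cb$ of dimension at most $r$. Then $N(0)\le1$. We claim that, for $r\ge1$ and an absolute constant $c_5$,
\begin{equation}\label{eq:rec}
N(r)\le\max\bigl(c_5(rd^2)^{10},\ 2d^2N(r-1)\bigr).
\end{equation}
After a translation, $A$ is a vector space, which we may assume non-zero. If $\exp A\subset\oQ$, we use Proposition~\ref{prop:logs}. Otherwise there is a valuation $v:\Cb^*\to\Q$, trivial on $\Q$, such that the linear form $\lambda=v\circ\exp$ is non-zero on $A$.

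Write $p=\sum p_i(x)y^i$. The non-zero $p_i$ have at most $d^2$ roots in total. For each such root $a$, the function $v(z-a)$ takes finitely many values on $A$, since elements with distinct finite valuations are linearly independent over $\Q$. The set where it exceeds its minimum is empty or a proper affine subspace of $A$. Outside these subspaces every $v(p_i(z))$ is constant, and so is the Newton polygon of $p(z,Y)$. For a zero $z$, this leaves at most $d$ possible values of $\lambda(z)$.

Thus $Z\cap A$ is covered by at most $d^2+d\le2d^2$ affine hyperplanes of $A$, which proves \eqref{eq:rec}. Since $r^{10}\ll2^r$, the theorem follows by induction on $r$.
\end{proof}

\end{document}
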